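\documentclass[a4paper,11pt]{scrartcl}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{bb}{Theorem (Bao and Bonahon)}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^3}

\title{Strongly Monotone Drawings of 3-Connected Planar Graphs on a Quasi-Polynomial Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{strongly monotone} drawing, any two vertices $u,v$ are joined by a
path each of whose edges makes progress in the direction from $u$ to $v$.
Felsner, Igamberdiev, Kindermann, Klemz, Mchedlidze, and Scheucher proved that
every 3-connected planar graph has such a drawing without crossings. Their
drawings need exponential area.

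We show that a grid of side length $n^{O(\log n)}$ suffices for every
3-connected planar graph with $n$ vertices. The outer face can be prescribed,
and all internal faces are strictly convex. The drawings are projections of
hyperbolic polyhedra whose dihedral angles are derived from a Schnyder wood of
the dual graph. In contrast, 2-connected graphs with a prescribed embedding can
require exponential area.
\end{abstract}

\section{Introduction}

People who look for a route in a drawing of a graph tend to try the edges that
point towards their destination~\cite{heh}. Strongly monotone drawings,
introduced by Angelini et al.~\cite{acbfp}, guarantee that a route of this kind
is available. A path $v_1\dots v_k$ in a straight-line drawing is
\emph{strongly monotone} if
\[
  \langle v_{i+1}-v_i,\;v_k-v_1\rangle>0\qquad\text{for } 1\le i<k,
\]
and the drawing is \emph{strongly monotone} if any two vertices are the ends of
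such a path. All drawings in this paper are crossing-free.

The main theorem of Felsner et al.~\cite{fikkms} states that every 3-connected
planar graph has a strongly monotone drawing. They place the vertices at the
centers of a primal-dual circle packing. This packing is unique up to M\"obius
transformations, and its radii can differ by an exponential factor. They ask
whether polynomial area is enough. We reduce the area from exponential to
quasi-polynomial for the whole class.

\paragraph{Related Work.}
Kindermann et al.~\cite{kssw} constructed strongly monotone drawings of all
trees and found connected planar graphs that have none. Felsner et
al.~\cite{fikkms} also treat outerplanar graphs and 2-trees. N\"ollenburg,
Prutkin, and Rutter~\cite{npr} proved that trees and cacti can force
exponential area.

Small grids are known for special classes. Side length $O(n^{3/2})$ suffices
for 2-connected outerplanar graphs~\cite{kssw}. For the closely related
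angle-monotone drawings, Da Lozzo, D'Angelo, and Frati~\cite{ddf} achieve side
length $O(n)$ for Halin graphs and for one further family. If the direction of
monotonicity may be chosen freely for each pair of vertices, then side length
$O(n)$ suffices for all 3-connected planar graphs~\cite{hh}. We are not aware
of a published subexponential bound for strongly monotone drawings of all
3-connected planar graphs.

\paragraph{Our Contribution.}
Section~\ref{sec:def} collects definitions and the known results that we use.
In Section~\ref{sec:3con} we prove that every 3-connected plane graph has a
strongly monotone drawing with strictly convex internal faces on a grid of side
length $n^{O(\log n)}$. Thus $O(\log^2 n)$ bits per vertex suffice. In
Section~\ref{sec:2trees} we show that 3-connectivity cannot be relaxed to
2-connectivity: some plane 2-trees need exponential area. We do not settle
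whether a polynomial grid suffices for all 3-connected planar graphs
(Section~\ref{sec:conclusion}).

The idea is as follows. A primal-dual circle packing corresponds to a polytope
whose edges touch a sphere. If the edges may cut the sphere, rigidity
disappears: by a theorem of Bao and Bonahon~\cite{bb}, we may then prescribe the
hyperbolic dihedral angles. We make the polytope almost flat along some paths of
the dual graph and fold it sharply at all other edges. The paths come from a
recursive partition into tripods, in the spirit of Dujmovi\'c et
al.~\cite{djmmuw}, but taken from a Schnyder wood~\cite{s,f}. The polytope
projects to a weighted Delaunay drawing in which every vertex lies well inside
its own power cell. Monotone paths are then found by following a segment through
the cells, as Dobkin, Friedman, and Supowit~\cite{dfs} did for Voronoi diagrams.
Power diagrams whose sites lie in their own cells were used for routing by
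Ben-Chen, Gotsman, and Gortler~\cite{bgg}.

\section{Definitions}\label{sec:def}

Graphs are simple. A \emph{plane graph} is a planar graph with a fixed embedding
and outer face, and its drawings have to respect both. A drawing lies on a
\emph{grid of side length} $N$ if its vertices belong to $\{0,\dots,N\}^2$.

\paragraph{Schnyder woods.}
Let $H$ be a 3-connected plane graph whose outer face is a triangle
$a_1a_2a_3$. We call the vertices of $H$ \emph{nodes}. The $a_i$ are the
\emph{roots}, and the other nodes are \emph{inner}. Attach to $a_i$ an outgoing
half-edge of color $i$ in the outer face. Felsner~\cite{f} showed that $H$ has a
\emph{Schnyder wood}. It directs each edge in one or both ways and gives each
direction a color in $\{1,2,3\}$, with different colors for opposite directions.
We use the following properties, in which $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}[label=(S\arabic*)]
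\item\label{S1} Every node has one outgoing edge $e_i$ of each color $i$, and
  $e_1,e_2,e_3$ appear in clockwise order. Edges entering the node in color $i$
  lie in the closed sector between $e_j$ and $e_k$ that does not contain $e_i$.
\item\label{S2} Following color $i$ from an inner node $x$ gives a path $P_i(x)$
  to $a_i$. Any two of these three paths share only $x$.
\item\label{S3} Let $R_i(x)$ be the closed region bounded by $P_j(x)$, $P_k(x)$,
  and the edge $a_ja_k$. If $y$ is a node in the interior of $R_i(x)$, then
  $R_i(y)\subsetneq R_i(x)$.
\end{enumerate}

\paragraph{Hyperideal polytopes.}
We view the open unit ball of $\RR^3$ as the Klein model of hyperbolic space
$\HH$. A convex 3-polytope is \emph{hyperideal} if its vertices lie outside the
closed ball and each of its edges meets the open ball. Each edge then contains a
complete hyperbolic line. Its \emph{exterior angle} is the hyperbolic angle
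between the outer normals of its two faces. We need the following case
of~\cite[Theorem~1]{bb}. (It is stated there in projective space; a hyperbolic
isometry moves the polytope into $\RR^3$.)

\begin{bb}
Let $H$ be a 3-connected plane graph, and let $\theta\colon E(H)\to(0,\pi)$
satisfy the following conditions.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} The sum of $\theta$ over every cycle exceeds $2\pi$.
\item\label{B2} If the two ends of a path lie on a face, and the path is not
  contained in the boundary of that face, then the sum of $\theta$ over the path
  exceeds $\pi$.
\end{enumerate}
Then there is a hyperideal polytope with dual graph $H$ and exterior angles
$\theta$.
\end{bb}

Let $v$ be a vertex of a hyperideal polytope. Its \emph{polar plane}
$\Pi_v=\{X:\langle X,v\rangle=1\}$ crosses all edges at $v$ inside $\HH$, at
hyperbolic right angles. So it cuts off a pyramid with apex $v$. The base $T_v$
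of this pyramid is a compact hyperbolic polygon whose exterior angles are those
of the edges at $v$. The \emph{cap} of $v$ consists of the points $\xi$ of the
unit sphere with $\langle\xi,v\rangle\ge1$. The caps of two vertices $v\neq w$
are disjoint. Indeed, the segment $vw$ passes through $T_v$, so it cannot lie in
a half-space $\langle\xi,\cdot\rangle\ge1$ with $|\xi|=1$.

We also use two facts from hyperbolic trigonometry.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The rays from a point that cross a plane at distance $d>0$ form
  an open circular cone of angular radius $2\arctan e^{-d}$. This radius is at
  least $\pi/2-d$, and it is smaller than both $\pi/2$ and $2e^{-d}$.
\item\label{H2} If $\angle pxq\ge\pi-\beta$ with $\beta\le1$, then the distance
  $d$ from $x$ to the segment $pq$ is at most $\beta$. Indeed, the altitude from
  $x$ creates a right triangle with angle at least $(\pi-\beta)/2$ at $x$,
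  which gives $\tanh d\le\sin(\beta/2)$.
\end{enumerate}

\section{3-Connected Planar Graphs}\label{sec:3con}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
Every 3-connected plane graph with $n$ vertices has a strongly monotone drawing
with strictly convex internal faces on a grid of side length $n^{O(\log n)}$.
\end{theorem}

Let $G$ be such a graph. Place a new vertex $v_0$ in the outer face and join it
to three outer vertices. The resulting graph $G^+$ is 3-connected and has at
most $3n$ edges and $2n$ faces. Let $H$ be its dual, embedded so that the
triangle dual to $v_0$ is the outer face, and fix a Schnyder wood of $H$.

We first partition $H$ into paths and use them to define a hyperideal polytope
with graph $G^+$. Then we show that its caps are not too small. Finally, we
project the polytope to the plane and round the coordinates.

\paragraph{Partitioning the dual graph.}
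We begin with some properties of the paths $P_j(x)$.

\begin{lemma}\label{lem:paths}
Let $x$ be an inner node and let $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An edge that runs through the interior of $R_i(x)$ and has an end $y$ on
  $P_j(x)$ neither leaves $y$ in color $i$ nor enters $y$ in color $k$. If
  $y=x$, then it enters $x$ in color $i$.
\item A directed path of one color that leaves the interior of $R_i(x)$ does not
  return to it.
\item The path $P_j(x)$ is induced. If two of its nodes lie on a face of $H$,
  then the subpath between them lies on the boundary of that face.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $y=x$, the edge lies strictly between $e_j$ and $e_k$, and \ref{S1} gives
the claim. Otherwise $P_j(x)$ enters $y$ in the closed sector between $e_i$ and
$e_k$, and it is continued by $e_j$. The cyclic order of the colors is the same
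at $x$ and $y$. Hence the closed sector between $e_i$ and $e_j$ at $y$ lies on
the side of the path that faces away from $R_i(x)$. This sector contains $e_i$
and all edges entering in color $k$.

(b) By (a), no edge of color $i$ leads from the boundary of $R_i(x)$ into its
interior. Also by (a), a path of color $j$ can leave the interior only through a
node of $P_j(x)$, and from there it follows $P_j(x)$. Color $k$ is symmetric.

(c) We may assume that the earlier of the two nodes under consideration is $x$.
Let $y$ be the later one. A chord $xy$ would run through the interior of one of
the two regions bounded by $P_j(x)$, say $R_i(x)$. By (a) it enters $x$ in color
$i$. So it leaves $y$ in color $i$, contrary to (a).

Now let $x$ and $y$ lie on a face $F$. It suffices to treat the case that the
subpath $P$ between them has no other node on $F$. If $x$ and $y$ are adjacent,
then $P$ is the edge $xy$. This edge lies on $F$, since face boundaries of
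3-connected plane graphs are induced cycles. Suppose that they are not adjacent.
We may assume $F\subseteq R_i(x)$. The path $P$ and an arc from $y$ to $x$
through $F$ bound a disk in $R_i(x)$. One of the two boundary paths of $F$ from
$x$ to $y$ runs through this disk, so the disk has a node $u$ in its interior.
To reach $a_k$, the path $P_k(u)$ must enter a node of $P$ from inside the disk.
This contradicts (a).
\end{proof}

We process connected sets $K$ of inner nodes recursively, starting with the
components of $H-\{a_1,a_2,a_3\}$. For each color $i$, sort the nodes $x\in K$
by the number of faces in $R_i(x)$. Some node $g\in K$ is not among the last
$\lceil|K|/3\rceil-1$ nodes in any of the three orders. By \ref{S3}, the
interior of each $R_i(g)$ contains at most $2|K|/3$ nodes of $K$. We call
\[
  \tau=K\cap\bigl(P_1(g)\cup P_2(g)\cup P_3(g)\bigr)
\]
a \emph{tripod} with \emph{center} $g$, and we recurse on the components of
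$K-\tau$. Each of them lies in the interior of one region $R_i(g)$. Hence the
recursion arranges the tripods in a rooted forest of depth $O(\log n)$.

Let $h_i$ be the first node of $P_i(g)$ outside $K$. The distinct nodes
$h_1,h_2,h_3$ are the \emph{feet} of $\tau$. Each foot is a root or belongs to a
proper ancestor of $\tau$. In the second case let $g'$ be the center of this
ancestor. Then $K$ lies in the interior of a region of $g'$, and the foot does
not. By Lemma~\ref{lem:paths}(b), the path $P_i(g)$ does not return to $K$ after
$h_i$.

The subpath of $P_i(g)$ from $g$ to $h_i$ is an \emph{arm} of $\tau$. Deleting
both ends of an arm leaves a possibly empty path, called a \emph{leg}. Thus
$\tau$ consists of its center and three legs. A \emph{strand} is a root, a
center, or a nonempty leg. The strands partition the nodes of $H$.

\begin{lemma}\label{lem:tripods}
\begin{enumerate}[label=\textup{(\alph*)}]
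\item Two different arms share at most one node.
\item No arm contains all three feet of a tripod.
\item Let $U$ consist of the roots and the nodes of a family of tripods that is
  closed under taking ancestors, and let $A$ be an arm. Then every node of
  $U\setminus A$ is joined to a root by a path in $U\setminus A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two arms of one tripod share only the center. Of two different tripods, one
is not an ancestor of the other. An arm of that one can meet an arm of the other
only in its own foot.

(b) Suppose that an arm $A\subseteq P_j(g)$ of $\tau$ contains the feet of
$\tau'$. At least two of them belong to $\tau$, so $\tau$ is a proper ancestor
of $\tau'$. Hence $\tau'$ lies in the interior of some $R_i(g)$, and its feet
are entered through this interior, in three different colors. Since $P_i(g)$
meets $R_i(g)$ only in $g$, we have $j\ne i$. The foot entered in the third
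color contradicts Lemma~\ref{lem:paths}(a).

(c) By induction on the depth, it suffices to lead each node $x\notin A$ of a
tripod $\tau'$ to a foot of $\tau'$, along the arms of $\tau'$ and avoiding $A$.
If $A$ is an arm of $\tau'$, follow the leg of $x$ to its foot. If $A$ is
disjoint from $\tau'$, use (b). In the remaining case $A$ is an arm of a proper
descendant of $\tau'$, and it meets the union of the arms of $\tau'$ in one
node. There are two routes from $x$ to different feet that share only $x$, and
one of them avoids this node.
\end{proof}

\paragraph{Choosing the angles.}
An edge of $H$ is \emph{flat} if its ends lie in the same strand, and
\emph{sharp} otherwise. By Lemma~\ref{lem:paths}(c), the flat edges are exactly
the edges of the legs. We give them weights, starting with the deepest tripods.
Writing $w(\tau)$ for the total weight of the flat edges of $\tau$, we set
\[
  w(e)=1+4\sum_{\tau:\ \text{an end of $e$ is a foot of $\tau$}} w(\tau).
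\]
A tripod contributes to at most six flat edges, all in proper ancestors. So the
summand $1$ of an edge at depth $j$ contributes at most $1+24+\dots+24^j$ to the
total weight. As the depth is $O(\log n)$, the total weight is at most some
number $W=n^{O(1)}$ with $W\ge1$. Put
\[
  \eps=\frac1{100W},\qquad \eps'=\frac{\eps^2}{10^5n},\qquad
  \theta(e)=\begin{cases}\eps\, w(e)&\text{if $e$ is flat,}\\
                         \pi-\eps'&\text{if $e$ is sharp.}\end{cases}
\]
For a set $\sigma$ of nodes, let $\theta(\sigma)$ be the sum of $\theta$ over
the flat edges with both ends in $\sigma$. We always have
$\theta(\sigma)\le1/100$, and every flat edge satisfies $\theta(e)\ge\eps$.
Moreover,
\begin{equation}\label{eq:foot}
  \theta(e)>4\,\theta(\tau)\qquad\text{for every flat edge $e$ incident to a foot of $\tau$.}
\end{equation}

\begin{lemma}\label{lem:angles}
The function $\theta$ satisfies \ref{B1} and \ref{B2}.
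\end{lemma}

\begin{proof}
The strands are disjoint induced paths, so every cycle has at least two sharp
edges. It also has a third edge, and so its sum is at least
$2\pi-2\eps'+\eps>2\pi$. A path as in \ref{B2} has a sharp edge by
Lemma~\ref{lem:paths}(c). It has a second edge because face boundaries are
induced. So its sum is at least $\pi-\eps'+\eps>\pi$.
\end{proof}

Let $Q$ be a hyperideal polytope with dual graph $H$ and exterior angles
$\theta$. Its graph is $G^+$. We identify each node of $H$ with the part of the
corresponding face of $Q$ that lies in $\HH$, and each edge of $H$ with the
corresponding hyperbolic line. These lines are pairwise disjoint. For a subpath
$\sigma$ of a strand, let $[\sigma]\subseteq\HH$ be the union of its faces.
Distances between points of $\HH$ are hyperbolic unless stated otherwise.

The next lemma says that a strand is almost convex. The one after it limits how
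different strands can approach each other.

\begin{lemma}\label{lem:strip}
Let $\sigma$ be a subpath of a strand, and let $p$ and $q$ be points of its
first and last face. There is a curve from $p$ to $q$ in $[\sigma]$ that meets
every edge of $\sigma$ and has Hausdorff distance at most $\theta(\sigma)$ from
the segment $pq$.
\end{lemma}

\begin{proof}
Unfold the faces of $\sigma$ into a hyperbolic plane. They are convex and are
glued along disjoint complete lines, so their union is convex. Join $p$ and $q$
by a segment there and fold back. We obtain a polygonal curve that meets every
edge $e$ of $\sigma$ and turns there by at most $\theta(e)$.

At a point $x$ of the curve, consider the angle between the forward direction
and the direction to $q$. It is zero on the last straight part. It does not grow
when $x$ moves backwards along a straight part, because an exterior angle of a
triangle is at least each opposite interior angle. So it is at most the total
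turning after $x$. The same holds for $p$ and the backward direction. Hence
$\angle pxq\ge\pi-\theta(\sigma)$, and by \ref{H2} the point $x$ is within
distance $\theta(\sigma)$ of the segment $pq$. The nearest-point projection to
this segment is continuous and thus maps the curve onto the whole segment.
\end{proof}

\begin{lemma}\label{lem:apart}
\begin{enumerate}[label=\textup{(\alph*)}]
\item No point of $Q\cap\HH$ is within distance $1/10$ of faces from three
  different strands.
\item A flat edge $e$ has distance at least $\theta(e)/3$ from every face
  outside its strand.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be an interior point of $Q\cap\HH$. For a face $f$, let $d_f$ be the
distance from $x$ to the plane of $f$. The directions of the rays from $x$ that
cross this plane form an open spherical disk $C_f$. Let $\nu_f$ be its center.
We claim that faces $f,g$ from different strands with $d_f,d_g\le1/2$ satisfy
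\begin{equation}\label{eq:opposite}
  \angle(\nu_f,\nu_g)\ge\pi-d_f-d_g-\eps/50 .
\end{equation}

For a sharp edge $hh'$, call $C_h\cap C_{h'}$ a \emph{lens}. Its corners have
angle $\eps'$, and both disks are smaller than hemispheres. So it lies between
two great half-circles that meet at angle $\eps'$, and its area is at most
$2\eps'$. All lenses together have area at most $6n\eps'<(\eps/100)^2$.

Take a ray whose direction lies in $C_f$ but in no lens. If it crosses the plane
of $f$ outside $f$, then the crossing point lies beyond the plane of a neighbor
$f'$ of $f$. So the ray crosses the plane of $f'$ strictly earlier, and the edge
$ff'$ must be flat. Repeating this step shows that the ray leaves $Q$ through a
face in the strand of $f$. It does not leave through a sharp edge, since its
direction lies in no lens. Hence the exit point determines the strand, and
$C_f\cap C_g$ is covered by the lenses. If \eqref{eq:opposite} failed, then by
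\ref{H1} this intersection would contain a spherical disk of radius $\eps/100$,
whose area exceeds $(\eps/100)^2$. This proves \eqref{eq:opposite}. By
continuity it also holds for $x$ on the boundary of $Q$, where $\nu_f$ is the
outer normal if $d_f=0$.

In (a), we would get three directions with pairwise angles larger than $2\pi/3$,
which is impossible. For (b), let $x$ lie on $e=hh'$, and let $f$ be a face of
another strand at distance $d\le1/2$ from $x$. Both $\nu_h$ and $\nu_{h'}$ are
within angle $d+\eps/50$ of $-\nu_f$. Therefore $\theta(e)\le2d+\eps/25$, and
$\theta(e)\ge\eps$ gives $d\ge\theta(e)/3$.
\end{proof}

\paragraph{Projecting to the plane.}
The three edges of $Q$ at $v_0$ are sharp. So $T_{v_0}$ is an equilateral
triangle with interior angles $\eps'$. Its inradius $r$ satisfies
$\cosh r=\cos(\eps'/2)/\sin(\pi/3)$, which gives $r<1$ and $\tanh r>1/4$. Let
$m_0$ be its center, and let $z$ be the point where the segment $m_0v_0$ meets
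the unit sphere. The point $z$ lies in the interior of the cap of $v_0$ and in
no other cap. So the tangent plane at $z$ strictly separates $v_0$ from the
other vertices.

Apply a projective map that sends this tangent plane to infinity and $\HH$ to
\[
  \{(p,t)\in\RR^2\times\RR:\ t>|p|^2\}.
\]
The line $m_0z$ is orthogonal to $\Pi_{v_0}$. We can therefore arrange that
$m_0$ becomes $(0,1)$ and $\Pi_{v_0}$ becomes the plane $t=1$. Then its pole
$v_0$ becomes $(0,-1)$. The corners of $T_{v_0}$ become points $(q_i,1)$ with
$|q_i|<1$, and the triangle $q_1q_2q_3$ contains the disk of radius $1/4$ about
the origin.

The part of $Q$ on the ball's side of the tangent plane becomes an unbounded
convex polyhedron $Q'$. It has a vertex $(p_v,t_v)$ for every vertex $v$ of $G$.
It has three unbounded edges, with directions $(q_i,2)$, and these generate its
recession cone. The vertical direction is interior to this cone, so the boundary
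of $Q'$ is the graph of a convex function on $\RR^2$. Its faces project to a
tiling of the plane by strictly convex cells. The three unbounded cells together
form the outer face of $G$. Thus $v\mapsto p_v$ is, possibly after a reflection,
a drawing $\Gamma$ of $G$ with strictly convex internal faces.

The cap of a vertex $v$ of $G$ projects to the disk $D_v$ with center $p_v$ and
radius $r_v$, where $r_v^2=|p_v|^2-t_v$. The cap of $v_0$ projects to the
complement of the open unit disk. Hence the disks $D_v$ are pairwise disjoint
and lie in the unit disk. The following estimate is the core of the proof.

\begin{lemma}\label{lem:radii}
Every vertex $v$ of $G$ satisfies $\log(1/r_v)=O(\log^2n)$.
\end{lemma}

\begin{proof}
We pass to the upper half-space model by
$(p,t)\mapsto(p,\sqrt{t-|p|^2})$. Here $m_0$ lies at height $1$, and $\Pi_v$ is
the hemisphere over $D_v$. The \emph{level} of a point is $-\ln s$, where $s$ is
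its Euclidean distance from $(p_v,0)$. The level is 1-Lipschitz in the
hyperbolic metric. The points of a given level form a hyperbolic plane
orthogonal to the vertical line through $(p_v,0)$, and on this line the level is
an arc-length parameter. The level of $m_0$ is at most $0$, so each root has a
point of level less than $1$. Every face at $v$ has a point of level
$\ln(1/r_v)$.

Choose three faces $f_1,f_2,f_3$ at $v$ that do not lie on a common arm. This is
possible: by Lemma~\ref{lem:tripods}(a) at most one arm contains two given faces
$f_1,f_2$, and an induced path cannot contain the whole cycle of faces at $v$.
Take the tripods that contain $f_1$, $f_2$, or $f_3$, together with all their
ancestors. These are $O(\log n)$ tripods, and we consider no others from now on.
Let $U$ consist of their nodes and the roots.

We partition $U$ into \emph{pieces}. Each root, each center, each foot, and each
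$f_i$ is a piece by itself. The other pieces are the maximal subpaths of legs
that avoid these nodes. There are $O(\log n)$ pieces, and the levels attained on
$[\sigma]$ form an interval for each piece $\sigma$.

Choose $L=O(\log n)$ such that $\kappa:=4e^{1-L/2}\le\eps/100$. Suppose that
$\ln(1/r_v)$ exceeds a sufficiently large constant times $\log^2n$. Then there
is an interval
\[
  [\alpha,\alpha+L]\subseteq\bigl(1,\ln(1/r_v)\bigr)
\]
that contains no endpoint of the interval of any piece. So every piece is of one
of three kinds. It is \emph{low} if all its levels are less than $\alpha$, and
\emph{high} if all are greater than $\alpha+L$. Otherwise it has levels of both
types, and we call it \emph{crossing}. No root is high, and no $f_i$ is low.
Adjacent faces intersect, so a low piece is never adjacent in $H$ to a high one.

Let $m$ be the point of level $\alpha+L/2$ on the vertical line through
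$(p_v,0)$. Consider a segment from a point of level less than $\alpha+1$ to a
point of level greater than $\alpha+L-1$. By \ref{H1}, it subtends an angle of
at least $\pi-\kappa$ at $m$. By \ref{H2}, it passes within distance $\kappa$ of
$m$. Lemma~\ref{lem:strip} now gives
\begin{equation}\label{eq:near}
  \operatorname{dist}(m,[\sigma])\le\theta(\sigma)+\kappa
  \qquad\text{for every crossing piece }\sigma .
\end{equation}
We derive three restrictions on crossing pieces.
\begin{enumerate}[label=(\roman*)]
\item\label{i} \emph{The crossing pieces lie in at most two strands.}

  Otherwise \eqref{eq:near} gives points of three strands within distance $1/50$
  of $m$. Any one of these points contradicts Lemma~\ref{lem:apart}(a).

\item\label{ii} \emph{If two crossing pieces lie in one leg, then every edge of
  the leg between them passes within distance $\kappa$ of $m$, and no piece
  between them is high.}

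  Both pieces meet the half-space of levels less than $\alpha$, which is convex.
  By Lemma~\ref{lem:strip}, every edge between them has a point of level less
  than $\alpha+1$. In the same way it has a point of level greater than
  $\alpha+L-1$. Both claims follow.

\item\label{iii} \emph{Let a leg contain two crossing pieces, let $e$ be an edge
  of the leg between them, and let $\sigma$ be a crossing piece outside this
  leg. Then $\theta(\sigma)>\theta(e)/4$.}

  Indeed, \ref{ii}, \eqref{eq:near}, and Lemma~\ref{lem:apart}(b) give
  $\theta(e)/3\le\theta(\sigma)+2\kappa$, and $2\kappa\le\theta(e)/50$.
\end{enumerate}

Some piece is high. Otherwise $f_1,f_2,f_3$ are all crossing. By \ref{i}, two of
them lie in one leg. The third lies outside this leg and contains no flat edge,
contrary to \ref{iii}.

Let $\tau$ be a tripod of smallest depth that contains a high piece, and let $g$
be its center. The feet of $\tau$ are not high. We distinguish two cases.

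\emph{Case 1: $g$ is high.} Then each arm of $\tau$ contains a crossing piece,
which lies in its leg or is its foot. By \ref{i}, two of these three pieces lie
in one strand. They must be feet of $\tau$, and the strand is a leg $B$ of an
ancestor. The third piece $\sigma$ lies outside $B$ by
Lemma~\ref{lem:tripods}(b), and $\theta(\sigma)\le\theta(\tau)$. Let $e$ be the
first edge of $B$ on the way from one of the two feet to the other. Then
\ref{iii} contradicts \eqref{eq:foot}.

\emph{Case 2: $g$ is not high.} Then a high piece lies in the leg $Y$ of an arm
$A$ of $\tau$. Let $h$ be the foot of $A$, and let $B$ be the strand of $h$.
Neither end of $A$ is high, so $A$ has a crossing piece on each side of the high
piece. By \ref{ii}, these two pieces do not both lie in $Y$. So they lie in two
different strands among $\{g\}$, $Y$, and $B$. By \ref{i}, these two strands
contain all crossing pieces.

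Suppose that $B$ is one of the two. Then $h$ is crossing, and so is a piece
$\sigma\subseteq\tau$. If $B$ had a second crossing piece, then \ref{iii},
applied to $\sigma$ and the edge of $B$ that leads from $h$ towards that piece,
would contradict \eqref{eq:foot}. Hence, whether or not $B$ is one of the two
strands, all crossing pieces lie on $A$.

Every piece is contained in $A$ or disjoint from it. By
Lemma~\ref{lem:tripods}(c), every node of $U\setminus A$ is joined to a root by
a path in $U$ that meets no crossing piece. This root is low, so the whole path
lies in low pieces. Since $f_1,f_2,f_3$ are not low, they all lie on $A$. This
contradicts their choice.
\end{proof}

\paragraph{Rounding.}
It remains to show that $\Gamma$ is strongly monotone and tolerates small
displacements of its vertices. From now on all distances are Euclidean.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
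Let $\rho=\min_v r_v$. By Lemma~\ref{lem:radii} we have $1/\rho=n^{O(\log n)}$.
Any two vertices of $\Gamma$ have distance between $2\rho$ and $2$. The plane of
a face $f$ of $Q'$ has an equation $t=2\langle c_f,p\rangle+b_f$. The polyhedron
lies above this plane, and its recession cone contains $(y,2)$ whenever
$|y|\le1/4$. Hence $|c_f|\le4$.

\emph{Monotone paths.} For a point $x$ of the unit disk, consider the powers
\[
  \operatorname{pow}_v(x)=|x-p_v|^2-r_v^2=|x|^2+t_v-2\langle x,p_v\rangle .
\]
The linear function $t-2\langle x,p\rangle$ strictly increases in each direction
$(q_i,2)$. So it attains its minimum over $Q'$ on a bounded face, whose vertices
are those of minimum power. Unless $x$ is one of the points $c_f$, this face is
a vertex or an edge of $G$. If $x\in D_v$, then it is the vertex $v$, because
the disks are disjoint.

Fix two vertices $u\ne v$. Let $d$ be the unit vector from $p_u$ towards $p_v$,
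let $d^\perp$ be a unit vector orthogonal to $d$, and put $\eta=\rho/(4n)$. For
$|s|<\rho$, the segment $S_s$ from $p_u+sd^\perp$ to $p_v+sd^\perp$ starts in
$D_u$, ends in $D_v$, and lies in the unit disk. Call an edge $ww'$ of $G$
\emph{bad} if $|\langle p_{w'}-p_w,d\rangle|<\eta\,|p_{w'}-p_w|$. The line
$\operatorname{pow}_w=\operatorname{pow}_{w'}$ is orthogonal to the edge. If the
edge is bad, the part of this line in the unit disk has width at most $2\eta$ in
direction $d^\perp$. Since $3n\cdot2\eta<2\rho$, we can choose $s$ such that
$S_s$ avoids the lines of all bad edges and all points $c_f$.

Move $x$ along $S_s$. The vertex of minimum power is $u$ at the start and $v$ at
the end. Whenever it changes from $w$ to $w'$, the pair $ww'$ is an edge that is
not bad. The derivative of $\operatorname{pow}_w-\operatorname{pow}_{w'}$ along
$S_s$ is $2\langle p_{w'}-p_w,d\rangle$, and it must be positive. We obtain a
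path from $u$ to $v$ all of whose edges satisfy
\begin{equation}\label{eq:margin}
  \langle p_{w'}-p_w,\;p_v-p_u\rangle\ge\eta\,(2\rho)^2=\rho^3/n .
\end{equation}

\emph{Faces.} Let $p_1,p_2,p_3$ be the positions of three vertices of a face $f$
of $Q'$, and let $r_1,r_2,r_3$ be their radii. Number them so that $p_1p_3$ is a
longest side of their triangle. Let $x$ be the point of this side closest to
$p_2$, and put $\delta=|p_2-x|$, $a=|p_1-x|$, and $b=|p_3-x|$. The function
$\varphi(y)=|y|^2-2\langle c_f,y\rangle-b_f$ satisfies $\varphi(p_i)=r_i^2$ and
is 10-Lipschitz on the unit disk. If $\delta\le\rho$, then disjointness of the
disks gives $r_1\le a$ and $r_3\le b$, and so
\[
  \varphi(x)=\frac{b\,r_1^2+a\,r_3^2}{a+b}-ab\le0 .
\]
Since $\varphi(p_2)\ge\rho^2$, we get $\delta\ge\rho^2/10$. This bound is
trivial if $\delta>\rho$. Thus the triangle has area at least $\rho^3/10$.

\emph{Moving to the grid.} Move every vertex to a nearest point of
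$\gamma\mathbb Z^2$, where $\gamma=\rho^3/(100n)$. This changes the inner
product and the determinant of any two difference vectors by at most $12\gamma$.
By \eqref{eq:margin}, the chosen paths remain strongly monotone. Any three
vertices of a face of $Q'$ keep their orientation, so the internal faces of $G$
remain strictly convex.

To check planarity, take for each face of $Q'$ with at least three vertices the
convex hull of their positions in $\Gamma$. These polygons tile the triangle
spanned by the three neighbors of $v_0$. Triangulate each of them. After
rounding, all triangles have their former orientation and the boundary is still
a triangle. The number of triangles covering a generic point equals the winding
number of the boundary around it, so the triangles again form a tiling. Hence
the rounded drawing is crossing-free and has the same embedding. Scaling by
$1/\gamma$ and translating puts it on a grid of side length
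$O(n/\rho^3)=n^{O(\log n)}$.
\end{proof}

\section{2-Trees}\label{sec:2trees}

We now show that Theorem~\ref{thm:main} fails for 2-connected plane graphs. Let
$S_n$ have the vertices $x_1,\dots,x_n$ and the edges $x_ix_j$ with
$1\le|i-j|\le2$. It is a 2-connected 2-tree of maximum degree at most~4. We
embed it so that $x_{i+3}$ lies inside the triangle
$\Delta_i=x_ix_{i+1}x_{i+2}$ for all $i\le n-3$. Then
$\Delta_1\supseteq\Delta_2\supseteq\dots\supseteq\Delta_{n-2}$.

\begin{theorem}\label{thm:lower}
In every strongly monotone drawing of the plane graph $S_n$ with integer
coordinates, the outer triangle has area at least
$\frac12(6/5)^{\lfloor(n-3)/3\rfloor}$.
\end{theorem}

\begin{proof}
Let $A_i$ be the area of $\Delta_i$. Since $A_{n-2}\ge1/2$, it suffices to show
$A_{i+3}\le\frac56A_i$ for $i\le n-5$. Suppose that this fails for some $i$, and
let $\ell$ be the diameter of $\Delta_i$. For $k\in\{i,i+1,i+2\}$ write
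\[
  x_{k+3}-x_k=a(x_{k+1}-x_k)+b(x_{k+2}-x_k),\qquad a,b>0 .
\]
Then $1-a-b=A_{k+1}/A_k>5/6$, and therefore $|x_{k+3}-x_k|<\ell/6$.

Let $x_j$ be a corner of $\Delta_i$ with smallest angle. This angle is at most
$\pi/3$, and both sides at $x_j$ are longer than $\ell/2$. Each
$y\in\{x_{j+1},x_{j+2}\}$ is another corner of $\Delta_i$ or lies within
distance $\ell/6$ of one. So $|y-x_j|>\ell/3$. Put $d=x_{j+3}-x_j$. As $y$ and
$x_{j+3}$ lie in $\Delta_i$, we get
\[
  \langle y-x_j,d\rangle\ge\tfrac12\,|y-x_j|\,|d|>\tfrac{\ell}{6}\,|d|>|d|^2 .
\]
Thus both $x_{j+1}$ and $x_{j+2}$ lie beyond $x_{j+3}$ in direction $d$. Every
path from $x_j$ to $x_{j+3}$ contains one of them, so no such path is strongly
monotone.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Every 3-connected plane graph has a strongly monotone drawing with strictly
convex internal faces on a grid of side length $n^{O(\log n)}$, whereas
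2-connected plane graphs can force exponential area. The upper bound falls short
of the polynomial area that Felsner et al.~\cite{fikkms} asked for. Its two
logarithmic factors both arise in Lemma~\ref{lem:radii}: there are $O(\log n)$
pieces, and a level interval of length $O(\log n)$ is used to detect the bend at
a flat edge. A polynomial bound would follow if one of these factors could be
removed.

Two further questions remain. Our proof uses the existence of the polytope $Q$,
and we have not analyzed the time needed to approximate it. Also,
Theorem~\ref{thm:lower} depends on the prescribed embedding, since $S_n$ is
outerplanar. Is there a family of 2-connected planar graphs that needs
exponential area in every embedding?

\end{document}
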